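# The sharp mass–p-capacity inequality in all dimensions and for arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Yin and Zhou proved sharp mass–$p$-capacity inequalities for asymptotically flat half-spaces that are three-dimensional, simply connected, and have connected inner boundary. For minimal inner boundary and $1<p\le2$ we remove all three hypotheses. This range of $p$ is optimal. For $1<p<2$ the result is also new for ordinary asymptotically flat manifolds, already for several black holes in dimension three. For an arbitrary inner boundary and $p=2$ we strengthen their mass inequality, again in all dimensions and with no topological hypothesis.

## 1. Introduction

### Setting

Let $n\ge3$ and $\omega=|S^{n-1}|$. Throughout, $(M^n,g)$ is smooth, connected and complete, has one end, and is of one of two kinds.

* **Half-space.** The end is $\mathbb R^n_+$ minus a half-ball, and $\partial M=\Sigma\cup\Gamma$. Here $\Sigma\neq\emptyset$ is compact and meets $\Gamma$ orthogonally along $\partial\Sigma$. Put $\omega_M=\omega/2$.
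* **Asymptotically flat manifold.** The end is $\mathbb R^n$ minus a ball, and $\Sigma=\partial M\ne\emptyset$ is compact. Put $\Gamma=\emptyset$ and $\omega_M=\omega$.

We assume $g_{ij}-\delta_{ij}=O_2(r^{-\tau})$ with $\tau>(n-2)/2$. The scalar curvature $R$ and the outward mean curvature $H_\Gamma$ are assumed nonnegative and integrable. Let $\nu$ be the unit normal of $\Sigma$ pointing into $M$, and let $H=\operatorname{div}_\Sigma\nu$. With $S_r$ the coordinate sphere or hemisphere, the mass is
$$m=\frac1{2(n-1)\omega_M}\lim_{r\to\infty}\Big\{\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}r+\int_{\partial S_r}g_{in}\frac{x^i}r\Big\}.$$
This is the ADM mass if $\Gamma=\emptyset$. For a half-space it is $2\mathfrak m_{ABL}$, twice the mass of [ABL].

A *test function* is a Lipschitz function equal to $0$ on $\Sigma$ and to $1$ outside a compact set. For $1<p<n$, let $\operatorname{Cap}_p=\inf\int_M|\nabla f|^p>0$, the infimum being over test functions. Put
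$$\mathfrak c_p=\frac1{n-2}\Big(\frac{\operatorname{Cap}_p}{\omega_M}\Big)^{\frac1{p-1}},\qquad a=\frac{n-p}{(n-2)(p-1)},\qquad I_a=\int_0^1\frac{x^{a-1}\,dx}{(1+x)^{2a}}.$$
Write $c=\mathfrak c_2$. Let $u$ be the harmonic function with $u=0$ on $\Sigma$, zero Neumann data on $\Gamma$, and $u\to1$ at infinity.

### Previous results

The main theorem of [XYZ2] assumes that $n=3$, $M$ is a simply connected half-space, and $\Sigma$ is connected. For minimal $\Sigma$ and $1<p<3$ it yields
$$m\ \ge\ 2\,(I_a\mathfrak c_p)^{1/a}.\tag{1.1}$$
For arbitrary $H$ and $p=2$, its mass inequality reads
$$\frac mc\ \ge\ 2-\frac1{1+k}-\frac{1+k}{\omega_M}\int_\Sigma|\nabla u|^2,\qquad -1<k<1.\tag{1.2}$$

For $\Gamma=\emptyset$, (1.1) is due to Xiao [X], Mazurowski–Yao [MY] and Xia–Yin–Zhou [XYZ1], following Bray–Miao [BM], and (1.2) is due to Miao [Mi2]. Park [P] gave a recent variant. All these proofs apply Gauss–Bonnet to connected surfaces in dimension three.

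For arbitrary topology, two endpoints of (1.1) were known.

* The limit $p\to1$ is the Riemannian Penrose inequality. It is due to Bray [B2] for $n=3$ (Huisken–Ilmanen [HI] for connected horizons), Bray–Lee [BL] for $n\le7$, and Bi–Zhu [BZ] for all $n$. Eichmair–Koerber [EK] proved it for half-spaces with $n\le7$.
* The case $p=2$, $\Gamma=\emptyset$ is Bray's mass–capacity inequality $m\ge c$ [B2].

Direct interpolation between these goes the wrong way. On a warped product, Hölder's inequality gives $\operatorname{Cap}_p\ge\operatorname{Cap}_1^{2-p}\operatorname{Cap}_2^{p-1}$.

### New results

No topological assumption on $M$ or $\Sigma$ is made below. In particular, $\Sigma$ may have any number of closed and free boundary components.

**Theorem 1.** *Let $n\ge3$ and $H\le0$. Then (1.1) holds for every $1<p\le2$. Equality holds for the Schwarzschild space or half-space outside its horizon. If $n\le7$, $p<2$ and $H=0$, these are the only equality cases.*

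This follows from a stronger statement. A *flow* is a locally integrable vector field $X$ with $\int_M\langle X,\nabla f\rangle=\omega_M$ for every test function $f$. For $m>0$ put
$$\alpha(t)=\Big(\frac m{2t(1-t)}\Big)^{\frac{n-1}{n-2}}\quad(0<t<1),\qquad B=\frac2{(n-2)m}.$$

**Theorem 2.** *If $H\le0$, then $m>0$, and every flow satisfies*
$$\frac1{\omega_M}\int_M(|X|^2-\lambda)_+\ \ge\ B\int_0^{1/2}\big(1-\lambda\alpha(t)^2\big)_+\,dt\qquad\text{for all }\lambda>0.\tag{1.3}$$

The right side is the value for the radial flow $X_0$ on Schwarzschild. Indeed, in the coordinate $t=(1-u)/2$ we have $|X_0|=1/\alpha$ and $dV=\omega_MB\alpha^2dt$.

For functions on $\Sigma$, write $\|\phi\|=(\omega_M^{-1}\int_\Sigma|\phi|^s)^{1/s}$ with $s=2(n-1)/n$.

**Theorem 3.** *For all $n\ge3$, and with no assumption on $H$,*
$$m\ \ge\ 2c-\frac{2}{(n-2)^2}\|\nabla u\|^2.\tag{1.4}$$
*If $n\le7$ and $c>m$, then also*
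$$(c-m)^2\ \le\ \frac{\|H_+\|^2}{(n-1)^2}\Big(c-\frac m2\Big).\tag{1.5}$$
*Both are equalities outside coordinate spheres or hemispheres in Schwarzschild, for either sign of $m$.*

For $n=3$, Hölder's inequality gives $\|\nabla u\|^2\le c\,(\omega_M^{-1}\int_\Sigma|\nabla u|^2)^{1/2}$. So (1.4) implies (1.2) for every $k$.

For $\Gamma=\emptyset$, (1.4) is Bray's zero area singularity inequality for the metric $u^{4/(n-2)}g$. It was known for $n=3$ and connected $\Sigma$ [R]. In general it had been derived from the "conformal conjecture" [BJ, B3], which we do not assume.

**Proposition 4.** *Let $2<p<n$. There are simply connected scalar-flat half-spaces, with $\Gamma$ totally geodesic and $\Sigma$ minimal, for which $m/\mathfrak c_p^{1/a}$ is arbitrarily small.*

So the range of $p$ in Theorem 1 is optimal. We make no claim when $p\ne2$ and $H$ is somewhere positive. For $n\ge8$ our theorems rely on the preprint [BZ]; for $n\le7$ they use only published results.

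### Method

We first deduce (1.4) from the Penrose inequality by a fixed point argument. On the double of $M$, (1.4) then bounds the growth of the largest volume of a set of given capacity. This bound gives (1.3). Finally, (1.1) follows by Hardy–Littlewood–Pólya majorization, because the exponent dual to $p$ is at least $2$.

The volume comparison is in the spirit of Bray's isoperimetric profile argument [B1] and Jauregui's capacity–volume deficit [J]. Doubling along $\Sigma$ is as in [B2].

## 2. Preliminaries

Put $\gamma=2(n-1)/(n-2)$ and $\kappa=(n-2)\omega$. Note that $1/\gamma+1/s=1$.

An end is *harmonically flat* if there $g_{ij}=w^{4/(n-2)}\delta_{ij}$, with $w\to1$ a Euclidean harmonic function. Suppose $U>0$ is harmonic near such an end and tends to $1$. Then $U=1+br^{2-n}+O(r^{1-n})$. For the metric $g_U=U^{4/(n-2)}g$:

* the mass is $m+2b$, and the area element is multiplied by $U^\gamma$;
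* the scalar curvature has the sign of $RU-2\gamma\Delta U$;
* the mean curvature of $\Sigma$ has the sign of $HU+\gamma\partial_\nu U$.

Asymptotically flat manifolds satisfy the Sobolev inequality. Their Neumann Green function satisfies $0<G(x,y)\le Cd(x,y)^{2-n}$, with a uniform $C$ for uniformly equivalent metrics.

For a bounded set $E\subset M$ of finite perimeter, let $P(E)$ be the area of the boundary of $M\setminus E$, including the part lying on $\Sigma$.

**Penrose inequality** [B2, BL, BZ]. *Let $M$ be asymptotically flat with $\Gamma=\emptyset$. Suppose $E$ minimizes $P$ and contains a neighbourhood of $\Sigma$. Assume $R\ge0$ only outside $E$. Then $m\ge\frac12(P(E)/\omega)^{2/\gamma}$.*

This is the cited theorem applied outside the largest minimizer. The boundary of that minimizer is locally area-minimizing and is its own outermost minimizing enclosure.

For the equality case of Theorem 1 we also use the following.

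**Penrose rigidity** [B2, BL, EK]. *If $n\le7$ and $H=0$, then $\Sigma$ is enclosed by an outermost minimal hypersurface $\Sigma'$ with closed or free boundary components. It satisfies $m\ge\frac12(|\Sigma'|/\omega_M)^{2/\gamma}$. Equality holds only if the region outside $\Sigma'$ is the Schwarzschild space or half-space outside its horizon.*

## 3. Arbitrary boundary

**Proposition 5.** *Inequality (1.4) holds if $\Gamma=\emptyset$ and the end is harmonically flat.*

We construct a conformal factor that is small on average on $\Sigma$, except where a least-area enclosure comes close to $\Sigma$. It replaces the factor predicted by the conformal conjecture. The final use of Hölder's inequality follows [BJ].

*Proof.* Fix a smooth function $\sigma>H_+/\gamma$ on $\Sigma$ and constants $L\ge0$, $T>1$. Use normal coordinates $(y,z)\in\Sigma\times[0,\delta]$, and extend functions on $\Sigma$ independently of $z$. Let $\chi=\delta^{-1}\chi_0(z/\delta)$, where $0\le\chi_0\in C_c^\infty(0,1)$ has integral $1$. Below, $o(1)$ refers to $\delta\to0$ with $\sigma,L,T$ fixed.

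**Step 1: conformal factors.** Given continuous $\theta:\operatorname{supp}\chi\to[0,1]$ and $\psi:\Sigma\to[0,T]$, let $U=U[\theta,\psi]$ be the weak solution of
$$\Delta U=(\sigma+L)\chi\theta U,\qquad\partial_\nu U=-\sigma\psi,\qquad U\to1.\tag{3.1}$$
The maximum principle gives $0<U[1,0]\le U\le U[0,T]$, and the upper bound is independent of $\delta$.

Thus $U-1$ is the Green potential of a signed measure in the collar whose variation on balls of radius $r$ is at most $C(L,T)r^{n-1}$. By the bound on $G$, all these functions $U$ have a common modulus of continuity, independent of $\delta$. Let $\mathcal P$ be the compact convex set of functions $\Sigma\to[0,T]$ with this modulus.

**Step 2: minimizers.** For compactly supported $\zeta\in BV(M;[0,1])$ put
$$P_U(\zeta)=\int_{M\setminus\Sigma}U^\gamma|D\zeta|+\int_\Sigma U^\gamma(1-\zeta),\qquad A(U)=\inf P_U.$$
This is the weighted total variation of $\zeta$, extended by $1$ across $\Sigma$. It is therefore convex and lower semicontinuous in $L^1$.

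Large coordinate spheres are mean convex for all the metrics $g_U$. So $A(U)$ is attained by functions supported in a fixed compact set $Q$. Let $\mathcal M(U)$ be the convex set of these minimizers. For fixed $\delta$, all the sets $\mathcal M(U)$ lie in one compact convex set $\mathcal Z\subset L^1(Q;[0,1])$, defined by a $BV$ bound.

If $\zeta\in\mathcal M(U)$, the coarea formula shows that $\{\zeta>t\}$ is a minimizing set for almost every $t\in(0,1)$. By lower semicontinuity, so are
$$E_0=\{\zeta>0\},\qquad E_1=\{\zeta=1\}.$$

For fixed $\delta$, the weights $U^\gamma$ lie between positive constants. The standard density estimate for minimizers therefore gives $\epsilon_0>0$ with the following property. For $x\in\operatorname{supp}\chi$ and all small $\rho$, if $|B_\rho(x)\setminus E_0|\le\epsilon_0\rho^n$, then $B_{\rho/2}(x)\subset E_0$ up to a null set.

Let $J_\rho\zeta(x)$ be the average of $\zeta$ against a smooth radial cutoff that equals $1$ on $B_\rho(x)$ and is supported in $B_{2\rho}(x)$. Then $|B_\rho(x)\setminus E_0|\le C\rho^n(1-J_\rho\zeta(x))$. Choose a smooth $\eta:[0,1]\to[0,1]$, independent of $\rho$, with $\eta(1)=1$ and support sufficiently close to $1$. Set $\theta_\zeta=\eta(J_\rho\zeta)$. Then
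$$\zeta\in\mathcal M(U)\quad\Longrightarrow\quad\chi\theta_\zeta=0\ \text{ outside }E_0.\tag{3.2}$$
Since $\mathcal Z$ is compact, we can fix $\rho$ so small that
$$\int_M\chi\,|\theta_\zeta-\eta(\zeta)|\le\delta\qquad\text{for all }\zeta\in\mathcal Z.\tag{3.3}$$

**Step 3: a fixed point.** On $\mathcal P\times\mathcal Z$ consider the set-valued map
$$(\psi,\zeta)\mapsto\{\min(U|_\Sigma,T)\}\times\mathcal M(U),\qquad U=U[\theta_\zeta,\psi].$$
Its values are nonempty and convex. Its graph is closed, because $U$ depends continuously on $(\psi,\zeta)$ in the uniform norm and limits of minimizers are minimizers. The Kakutani–Fan–Glicksberg theorem [G] says that such a map of a compact convex set has a fixed point.

So we obtain a solution $U$ of (3.1) with
$$\psi=\min(U,T),\qquad\theta=\theta_\zeta,\qquad\zeta\in\mathcal M(U).$$
Write $U=1+br^{2-n}+\dots$ and $Z=(A(U)/\omega)^{1/\gamma}$.

**Step 4: three estimates.** Let $\Sigma_1$ be the set of $y\in\Sigma$ for which $\{y\}\times(0,\delta)$ is not contained in $E_1$ up to a null set. For almost every such $y$, the extended function $1_{E_1}$ jumps on $\{y\}\times[0,\delta)$. Slicing gives
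$$\int_{\Sigma_1}\min_zU(y,z)^\gamma\le(1+O(\delta))\,A(U).$$
By equicontinuity, $\int_{\Sigma_1}U^\gamma\le\omega Z^\gamma+o(1)$.

Over $\Sigma\setminus\Sigma_1$ we have $\eta(\zeta)=1$ almost everywhere in the collar. Use (3.3) and equicontinuity there, and Hölder's inequality on $\Sigma_1$. For each fixed continuous $\phi\ge0$ on $\Sigma$, this gives
$$\int_\Sigma U\phi\le\int_M\chi\theta U\phi+\omega Z\|\phi\|+o(1).\tag{3.4}$$

The divergence theorem gives $\kappa b=\int_\Sigma\sigma\psi-\int_M(\sigma+L)\chi\theta U$. Since $\psi\le U$, (3.4) with $\phi=\sigma$ yields
$$\kappa b+L\int_M\chi\theta U\le\omega Z\|\sigma\|+o(1).\tag{3.5}$$

Finally, $u=O(\delta)$ in the collar, so Green's identity gives
$$\kappa(b+c)=\int_\Sigma U|\nabla u|-\int_Mu\,\Delta U=\int_\Sigma U|\nabla u|+o(1).\tag{3.6}$$

**Step 5: the truncation is inactive.** From now on, constants $C$ are independent of $L,T,\delta$, provided $\delta$ is small in terms of $L$ and $T$.

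By Hopf's lemma, $|\nabla u|>0$ on $\Sigma$. So (3.5) and (3.6) give $\int_\Sigma U\le C(1+Z)$.

Let $\mu=\sup U\ge1$. For every $r>0$,
$$U(x)\le1+\int_\Sigma G(x,\cdot)\,\sigma U\le1+Cr\mu+Cr^{2-n}\int_\Sigma U.$$
Choosing $Cr=1/2$ gives $\mu\le C(1+Z)$.

Since $U$ is subharmonic, $U\le1+\mu(1-u)$. Hence $U\le2$ on a coordinate sphere with $r^{n-2}=C\mu$. Using this sphere as a competitor gives $Z^2\le C\mu$.

Together these bounds give $\mu,Z\le C_0$, with $C_0$ independent of $L$ and $T$. Fix $T>C_0$. Then $\partial_\nu U=-\sigma U$, and $U$ is smooth.

**Step 6: conclusion.** As $\gamma\sigma>H$, the hypersurface $\Sigma$ and its nearby parallels have negative mean curvature in $g_U$. By the divergence theorem, adding a thin collar to a set strictly lowers $P_U$ unless the set already contains that collar. So $E_0$ contains a neighbourhood of $\Sigma$.

By (3.2), $U$ is harmonic outside $E_0$, so $g_U$ has nonnegative scalar curvature there. The Penrose inequality gives
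$$m+2b\ge\tfrac12Z^2.\tag{3.7}$$

Now let $L>0$. By (3.6), $b\ge-c-o(1)$, so (3.5) gives $\int\chi\theta U\le C/L$. Then (3.6) and (3.4) with $\phi=|\nabla u|$ give
$$b+c\le\frac{Z\|\nabla u\|}{n-2}+\frac CL+o(1).$$
Combining this with (3.7),
$$m+\frac CL+o(1)\ \ge\ 2c+\frac{Z^2}2-\frac{2Z\|\nabla u\|}{n-2}\ \ge\ 2c-\frac{2\|\nabla u\|^2}{(n-2)^2}.$$
Let $\delta\to0$, and then $L\to\infty$. ∎

## 4. Capacity and volume on a manifold with two ends

In this section $N$ is complete and connected, has no boundary, and has $R\ge0$. It has exactly two ends $e_\pm$, both harmonically flat, and $m$ is the mass of $e_+$. Cutting off $e_-$ along a large sphere and applying the Penrose inequality shows that $m>0$.

A *body* is a closed region $K$ with smooth compact boundary that contains a neighbourhood of $e_-$ and misses a neighbourhood of $e_+$. Its potential $u_K$ vanishes on $K$, is harmonic off $K$, and tends to $1$ at $e_+$.

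Fix a body $N_-$ with connected complement $N_+$. Define
$$\operatorname{cap}K=\frac1\kappa\int|\nabla u_K|^2,\qquad\operatorname{vol}K=\int(1_K-1_{N_-}),\qquad\mathcal V(c)=\sup_{\operatorname{cap}K\le c}\operatorname{vol}K.$$
In this section $c$ is a variable, and $\sup\emptyset=-\infty$. The Sobolev inequality for $1-u_K$ on $N_+$ shows that $\mathcal V(c)<\infty$.

For $c>m/2$ put $\Lambda(c)=(n-2)c/\alpha(m/2c)$. Note that $\alpha(m/2c)=(c^2/(c-m/2))^{\gamma/2}$.

Suppose $\operatorname{cap}K=c>m/2$, and let $\ell=\max_{\partial K}|\nabla u_K|/(n-2)$. Apply Proposition 5 to the unbounded component of $N\setminus K$. Since $\int_{\partial K}|\nabla u_K|=\kappa c$, it gives
$$c-m/2\le(c\,\ell^{s-1})^{2/s}=c^2(\ell/c)^{2/\gamma}.$$
Equivalently,
$$\max_{\partial K}|\nabla u_K|\ge\Lambda(\operatorname{cap}K).\tag{4.1}$$

A smooth maximizer for $\mathcal V$ would have constant $|\nabla u_K|$ on its boundary, and (4.1) would then bound $\mathcal V'$. To avoid questions of existence and regularity, we use a semilinear approximation as in [BCN]. We need a gradient bound of Modica type [Mo].

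**Lemma 6.** *Let $\xi:N\to[0,1]$ be smooth, with $\nabla\xi$ compactly supported. There is $C_*=C_*(N,\xi)$ with the following property. Let $\phi_0\ge0$ be smooth, nondecreasing and concave on $[0,1]$. Suppose $v:N\to[0,1]$ solves $\Delta v=\xi^2\phi_0(v)\phi_0'(v)$, and $|\nabla v|\to0$ at both ends. Then*
$$|\nabla v|\le\phi_0(v)+C_*\sqrt v.$$

*Proof.* Choose $C_1$ with $\operatorname{Ric}\ge-C_1$ and $2|\nabla\xi|\le C_1$. For $0<\epsilon<1$ put
$$e(v)=C_*\sqrt{v+\epsilon},\qquad\phi=\phi_0+e,\qquad w=\int_0^v\frac{dt}{\phi(t)},\qquad z=|\nabla w|^2.$$
It suffices to show $z\le1$. Otherwise $z$ attains a maximum greater than $1$.

We have $\Delta w=\xi^2\phi_0\phi_0'/\phi-\phi'z$. At the maximum, $\nabla z=0$, and Bochner's formula gives $0\ge-C_1z+\langle\nabla w,\nabla\Delta w\rangle$. Divide by $z$ and use $z>1$, $\phi''\le0$ and $\phi_0\le\phi$. This gives
$$\Theta:=\phi\big[\xi^2(\phi_0\phi_0'/\phi)'-\phi''\big]\le C_1+C_1\xi\phi_0'.\tag{4.2}$$
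Since $e''=-e'^2/e$, direct calculation gives
$$\Theta=\phi_0''(\xi^2\phi_0-\phi)+\xi^2\phi_0'^2\frac e\phi-\xi^2\phi_0'e'\frac{\phi_0}\phi+e'^2\frac\phi e.$$
The first term is nonnegative. With $x=\xi\phi_0'\sqrt{e/\phi}$ and $y=e'\sqrt{\phi/e}$, we get
$$\Theta\ge x^2-xy+y^2\ge\tfrac12xy+\tfrac38y^2\ge\tfrac12\xi\phi_0'e'+\tfrac38e'^2.$$
As $e'\ge C_*/3$, this contradicts (4.2) once $C_*\ge6C_1$ and $C_*^2>24C_1$. ∎

**Proposition 7.** *For $m/2<c_1<c_2$,*
$$\mathcal V(c_2)\le\mathcal V(c_1)+\kappa\int_{c_1}^{c_2}\Lambda^{-2}\,dc.$$
*In particular, taking $c_2$ large shows that $\mathcal V(c_1)>-\infty$.*

*Proof.* Fix $\delta>0$ and a body $K_2$ with $\operatorname{cap}K_2\le c_2$. Choose three functions:

* $\Psi\in C^1[0,\infty)$ with $\Psi(0)=0$, $\Psi'>0$, $\Psi'>\Lambda^{-2}$ on $[c_1,\infty)$, and $\Psi(c_2)\le\int_{c_1}^{c_2}\Lambda^{-2}+\delta$. Since $\Lambda\to0$ at infinity, $\Psi\to\infty$.
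* A smooth $\xi:N\to[0,1]$, equal to $1$ on $K_2\cup N_-$ and to $0$ near $e_+$.
* A smooth odd function $\beta$, concave on $[0,\infty)$ and equal to $1$ on $[1,\infty)$.

With $V_0=\int_{N_+}\xi^2$, every body satisfies
$$\int_{N\setminus K}\xi^2\ge V_0-\operatorname{vol}K,\qquad\text{with equality for }K=K_2.\tag{4.3}$$

For small $\epsilon>0$, minimize
$$\mathcal F(v)=\kappa\Psi(D(v))+\int_N\xi^2\beta(v/\epsilon)^2,\qquad D(v)=\frac1\kappa\int_N|\nabla v|^2,$$
over $v\in H^1_{loc}$ with $\nabla v\in L^2$ and $1-v\in L^{2n/(n-2)}(N_+)$. Truncation to $[0,1]$ does not increase $\mathcal F$. The direct method, with the Sobolev inequality and Fatou's lemma, gives a minimizer $0\le v\le1$. It satisfies
$$\mathcal F(v)\le\mathcal F(u_{K_2})\le\kappa\Psi(c_2)+V_0-\operatorname{vol}K_2.\tag{4.4}$$
In particular, $D=D(v)$ is bounded independently of $\epsilon$.

The Euler–Lagrange equation is
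$$\Delta v=\xi^2\phi_0(v)\phi_0'(v),\qquad\phi_0(v)=\Psi'(D)^{-1/2}\beta(v/\epsilon).$$
So $v$ is smooth and subharmonic, and it is harmonic on $\{v>\epsilon\}$. By elliptic estimates, $v$ and $|\nabla v|$ are uniformly continuous. The finite integrals above then force $v\to0$ at $e_-$, $v\to1$ at $e_+$, and $|\nabla v|\to0$.

Let $\kappa c_*$ be the flux of $\nabla v$ at $e_+$. The flux through a regular level $\{v=t\}$, $0<t<1$, is at most $\kappa c_*$, with equality for $t>\epsilon$. The coarea formula gives $(1-\epsilon)c_*\le D\le c_*$.

Choose a regular value $t\in(\epsilon,2\epsilon)$ and let $K=\{v\le t\}$. This is a body, and $u_K=(v-t)_+/(1-t)$. Hence, using Lemma 6,
$$\operatorname{cap}K=\frac{c_*}{1-t}=D+O(\epsilon),\qquad\max_{\partial K}|\nabla u_K|\le\Psi'(D)^{-1/2}+O(\sqrt\epsilon).$$

Take a sequence $\epsilon\to0$ along which $D\to D_0$. If $D_0\ge c_1$, then (4.1) gives $\Lambda(D_0)\le\Psi'(D_0)^{-1/2}$, contrary to the choice of $\Psi$. So $D_0<c_1$, and eventually $\operatorname{cap}K\le c_1$.

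Since $\beta(v/\epsilon)=1$ off $K$, (4.3) gives $\mathcal F(v)\ge V_0-\operatorname{vol}K$. With (4.4) we obtain $\operatorname{vol}K_2\le\mathcal V(c_1)+\kappa\Psi(c_2)$. Let $\delta\to0$ and take the supremum over $K_2$. ∎

**Proposition 8.** *Let $X$ be a locally integrable vector field on $N$. Suppose $\int_N\langle X,\nabla f\rangle=\omega$ for every Lipschitz $f$ equal to $0$ near $e_-$ and to $1$ near $e_+$. Then for all $\lambda>0$,*
$$\int_N(|X|^2-\lambda)_+\ge\omega B\int_0^1(1-\lambda\alpha^2)_+\,dt.$$

*Proof.* We may assume that $\{\lambda\alpha^2<1\}$ is nonempty. It is then an interval $(t_2,t_1)$ with $0<t_2<t_1<1$. Put $c_i=m/(2t_i)$. Given $\delta>0$, choose a body with $\operatorname{cap}K\le c_1$ and $\operatorname{vol}K\ge\mathcal V(c_1)-\delta$. Set
$$h=\frac{m\,(1-u_K)}{2\operatorname{cap}K},\qquad W=\{t_2<h<t_1\}.$$

We have $h\ge t_1$ on $K$. For a regular value $t\in(t_2,t_1)$, the set $\{h\ge t\}$ is a body of capacity $m/(2t)\le c_2$. Letting $t\downarrow t_2$ and using Proposition 7,
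$$|W|\le\mathcal V(c_2)-\operatorname{vol}K\le\kappa\int_{c_1}^{c_2}\Lambda^{-2}dc+\delta=\omega B\int_{t_2}^{t_1}\alpha^2dt+\delta.$$

Let $f$ be $(t_1-h)/(t_1-t_2)$, truncated to $[0,1]$. The integral of $|\nabla h|$ over each regular level is $\kappa m/2=\omega/B$. Therefore
$$\int|\nabla f|^2=\frac{\omega}{B(t_1-t_2)}.$$
As $\nabla f=0$ almost everywhere off $W$, Cauchy–Schwarz gives $\int_W|X|^2\ge\omega B(t_1-t_2)$. Hence
$$\int_N(|X|^2-\lambda)_+\ge\int_W|X|^2-\lambda|W|\ge\omega B\int_{t_2}^{t_1}(1-\lambda\alpha^2)\,dt-\lambda\delta.$$
Let $\delta\to0$. ∎

## 5. Reflection and smoothing

This section adapts standard constructions from [Mi1, ABL, EK]. Let $\tilde M$ be the double of $M$ along $\Gamma$, with $\tilde M=M$ if $\Gamma=\emptyset$. Let $\tilde\Sigma=\partial\tilde M$, and let $N$ be the double of $\tilde M$ along $\tilde\Sigma$. Both carry the reflected metric $g$.

Call a sequence of smooth metrics $g_k$ *approximating* if:

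* each $g_k$ has $R\ge0$ and harmonically flat ends;
* the masses tend to $m$;
* $(1-o(1))g\le g_k\le(1+o(1))g$ uniformly.

The smooth structure across the seams may depend on $k$. In (a) below it is fixed near $\tilde\Sigma$.

**Lemma 9.** *(a) $\tilde M$ has an approximating sequence that is bounded in $C^1$ near $\tilde\Sigma$ and whose boundary mean curvatures converge to $H$ almost everywhere.*

*(b) If $H\le0$, then $N$ has an approximating sequence.*

*Proof.* **Smoothing a seam.** Let $F$ be the boundary face to be doubled, with outward mean curvature $H_F$. Define collar coordinates $(y,t)$ by the flow of a vector field extending the inward unit normal. When $F=\Gamma$, orthogonality lets us take this field tangent to $\Sigma$, so that $\tilde\Sigma$ is smooth.

The reflected metric is Lipschitz, and smooth on each side of $t=0$. In our applications its singular set is compact. Convolve it in $t$ with a mollifier $\varphi_\epsilon$, and patch using a fixed cutoff equal to $1$ near the singular set.

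The resulting metrics converge uniformly, and smoothly off $F$. Their first and second derivatives stay bounded, except for $\partial_t^2g$. This equals $\varphi_\epsilon(t)$ times the jump of $\partial_tg$, plus a bounded term. The coordinate formula for scalar curvature therefore gives
$$R=4H_F\varphi_\epsilon(t)+O(1).\tag{5.1}$$

**(a)** Use a cutoff to interpolate between $g$ on $\{r\le\rho\}$ and the Euclidean metric on $\{r\ge2\rho\}$. Call the result $g^\rho$. Let $\xi$ be a cutoff equal to $0$ for $r\le\rho/2$ and to $1$ for $r\ge3\rho/4$.

On $\operatorname{supp}\xi$, the curvatures of $g^\rho$ satisfy $R=O(\rho^{-\tau-2})$ and $H_\Gamma=O(\rho^{-\tau-1})$. The divergence identity defining the mass, and the integrability of $R(g)$ and $H_\Gamma(g)$, give
$$\int_M\xi R(g^\rho)+2\int_\Gamma\xi H_\Gamma(g^\rho)\to-2(n-1)\omega_Mm\qquad(\rho\to\infty).$$

Let $g'$ be the smoothed double of $g^\rho$; it is Euclidean near infinity. By (5.1), the negative part of $(1-\xi)R(g')$ is bounded and tends to $0$ almost everywhere as $\epsilon\to0$. Majorize it by smooth functions $V'$ that are uniformly bounded, are supported in a fixed compact set, and tend to $0$ in $L^1$.

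Put $V=\xi R(g')-V'$. For $\epsilon=\epsilon(\rho)$ small enough, $\|V'\|_{L^{2n}}\le1$ and
$$\int V\to-2(n-1)\omega m,\qquad\int|V|=O(\rho^{n-2-\tau}),\qquad\sup_x\int G(x,\cdot)|V|=O(\rho^{-\tau}).$$
A Neumann series now solves
$$2\gamma\Delta_{g'}w=Vw,\qquad\partial_\nu w=0,\qquad w\to1,$$
with $w=1+O(\rho^{-\tau})$.

The metric $w^{4/(n-2)}g'$ is harmonically flat at infinity. It has nonnegative scalar curvature because $R(g')\ge V$. Its mass is $-\frac1{2(n-1)\omega}\int Vw$, which tends to $m$ because $2\tau>n-2$. The $W^{2,2n}$ estimates give $w\to1$ in $C^1$ near $\tilde\Sigma$. This proves (a).

**(b)** Now $H(g')_+$ is bounded and tends to $0$ almost everywhere as $\epsilon\to0$. Majorize it by uniformly bounded smooth functions $h$ tending to $0$ in $L^1(\tilde\Sigma)$. Repeat the construction with the boundary condition $\gamma\partial_\nu w=-hw$. The added Green potential and flux tend to $0$ with $\epsilon$. So we obtain an approximating sequence on $\tilde M$ with $H\le0$.

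Double each of these metrics along $F=\tilde\Sigma$, where $H_F=-H\ge0$, and smooth the seam. By (5.1), the negative part of the scalar curvature is bounded and tends to $0$ in $L^1$. Remove it as above, with $V=-V'$. The changes in the metric and the mass tend to $0$ with $\epsilon$. ∎

## 6. Proofs of the main results

### Proof of Theorem 2

Extend $X$ to $\tilde M$ by reflection. Extend it to the second half of $N$ as $-\iota_*X$, where $\iota$ is the reflection in $\tilde\Sigma$. If $f$ is as in Proposition 8, then $f-f\circ\iota$ is a test function on each copy of $M$ in $\tilde M$. Hence $\int_N df(X)\,dV_g=\omega$.

Let $g_k$ be given by Lemma 9(b). The fields $X_k=(dV_g/dV_{g_k})X$ satisfy the hypothesis of Proposition 8 for $g_k$. For suitable $\epsilon_k\to0$,
$$\int_N\big(|X_k|^2_{g_k}-(1+\epsilon_k)\lambda\big)_+dV_{g_k}\le(1+\epsilon_k)^2\,\frac{2\omega}{\omega_M}\int_M(|X|^2-\lambda)_+\,dV_g.$$

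The masses of the $g_k$ are positive, so $m\ge0$. If $m=0$, the lower bound in Proposition 8 would tend to infinity. That is impossible for the square-integrable flow $\nabla u/((n-2)c)$. So $m>0$. Letting $k\to\infty$ and using $\alpha(t)=\alpha(1-t)$ gives (1.3). ∎

### Proof of Theorem 1

Let $q=p/(p-1)\ge2$. The gradients of test functions form an affine subspace of $L^p$ at distance $\operatorname{Cap}_p^{1/p}$ from $0$. By Hahn–Banach, there is a flow with $\|X\|_{L^q}=\omega_M\operatorname{Cap}_p^{-1/p}$. Equivalently,
$$\frac1{\omega_M}\int_M|X|^q=\frac1{(n-2)\mathfrak c_p}.$$

For $q>2$ and $x\ge0$,
$$x^{q/2}=\tfrac q2\big(\tfrac q2-1\big)\int_0^\infty(x-\lambda)_+\,\lambda^{q/2-2}\,d\lambda.$$
Integrate (1.3) against this positive weight. If $q=2$, let $\lambda\to0$ instead. Since $(q-2)\gamma/2=a-1$, we obtain
$$\frac1{(n-2)\mathfrak c_p}\ge B\int_0^{1/2}\alpha^{2-q}dt=\frac{(m/2)^{-a}}{n-2}\int_0^{1/2}\big(t(1-t)\big)^{a-1}dt.$$
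The substitution $t=x/(1+x)$ shows that the last integral is $I_a$. This proves (1.1).

On Schwarzschild, $X_0$ is a multiple of $|\nabla u_p|^{p-2}\nabla u_p$, where $u_p$ is the radial $p$-capacitary potential. So we may take $X=X_0$, and equality holds.

Conversely, suppose equality holds with $p<2$, $n\le7$ and $H=0$. Then (1.3) is an equality for almost every $\lambda$. Hence $|X|\le1/\min\alpha=(2m)^{-\gamma/2}$ almost everywhere.

Let $M'$ be the region outside the outermost minimal hypersurface $\Sigma'$. Test $X$ against Lipschitz approximations of $1_{M'}$. This gives $\omega_M\le(2m)^{-\gamma/2}|\Sigma'|$. By Penrose rigidity, $M'$ is Schwarzschild.

The restriction of $X$ to $M'$ is a flow on $M'$. By strict convexity, $X_0$ is the unique flow on $M'$ of least $L^q$ norm. As $\|X\|_{L^q(M)}=\|X_0\|_{L^q(M')}$, we get $X=X_0$ on $M'$ and $X=0$ elsewhere.

But $X$ is weakly divergence-free in the interior of $M$, and $X_0$ is transverse to $\Sigma'$. So $\Sigma'\subset\partial M$, and $M=M'$ by connectedness. ∎

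### Proof of Theorem 3

Along the sequence in Lemma 9(a), the quantities $m$, $c$ and $\|H_+\|$ converge. The harmonic potentials converge in energy. They are bounded in $C^{1,1/2}$ near $\tilde\Sigma$, so $\|\nabla u\|$ converges too. We may therefore assume that $\Gamma=\emptyset$ and the end is harmonically flat. Then (1.4) is Proposition 5.

For (1.5), run the construction of Section 3 with $L=0$. For any test function $f$, integration by parts gives
$$\int U^2|\nabla f|^2=\int|\nabla(Uf)|^2+\int f^2U\Delta U+\kappa b\ \ge\ \kappa(c+b).$$
So in $g_U$ the normalized capacity of $\Sigma$ is at least $c+b$. The same then holds for the boundary of $M\setminus E_0$.

Since $n\le7$, that boundary is smooth and minimal. Theorem 1 with $p=2$ gives $m+2b\ge c+b$. Thus
$$b\ge c-m>\max(0,-m).$$

Put $h=2\|\sigma\|/(n-2)$. By (3.5), $2b\le hZ+o(1)$. With (3.7) this gives $b^2\le h^2(b+m/2)+o(1)$. The function $x^2/(x+m/2)$ is increasing for $x>\max(0,-m)$. Letting $\delta\to0$ therefore gives
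$$(c-m)^2\le h^2(c-m/2).$$
Finally let $\sigma\to H_+/\gamma$ uniformly, so that $h\to\|H_+\|/(n-1)$. This proves (1.5).

On the Schwarzschild region $\{r^{n-2}\ge y\}$ one computes
$$c=y+\frac m2,\qquad\|\nabla u\|^2=(n-2)^2y,\qquad\|H_+\|=\frac{(n-1)(y-m/2)_+}{\sqrt y}.$$
These give equality in (1.4), and in (1.5) when $c>m$. ∎

### Proof of Proposition 4

Take $k$ points $x_i\in\partial\mathbb R^n_+$ whose mutual distances tend to infinity. Let
$$g=\Big(1+\sum_{i=1}^k|x-x_i|^{2-n}\Big)^{4/(n-2)}g_{\rm Eucl}.$$
This metric is scalar-flat, has $m=2k$, and makes $\partial\mathbb R^n_+$ totally geodesic.

Near each unit sphere $|x-x_i|=1$, the metric converges smoothly to Schwarzschild, and that sphere is its strictly stable horizon. The implicit function theorem gives a unique nearby minimal sphere. By uniqueness it is symmetric under reflection in $\partial\mathbb R^n_+$, so it meets that plane orthogonally. Let $M$ be the part of $\mathbb R^n_+$ outside these spheres. It is simply connected.

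The Euclidean field $Y=\sum_i(x-x_i)/|x-x_i|^n$ is divergence-free, is tangent to $\Gamma$, and has flux $k\omega/2$. Let $q=p/(p-1)$, so that $q>n/(n-1)$. The summands of $Y$, restricted to $|x-x_i|>1/2$, are far-apart translates of one $L^q$ field. Hence $\int_M|Y|^q\,dx\le Ck$ at large separation, with $C=C(n,p)$.

The conformal factor is at least $1$ and $p<n$, so $\operatorname{Cap}_p$ is at least its Euclidean value. Hölder's inequality gives
$$\operatorname{Cap}_p\ge\frac{(k\omega/2)^p}{(Ck)^{p-1}}=\frac k{C'}.$$
Therefore $m/\mathfrak c_p^{1/a}\le C''k^{1-\frac{n-2}{n-p}}$. Since $p>2$, this tends to $0$ as $k\to\infty$. ∎
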